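\documentclass[11pt]{article}
\usepackage[a4paper,scale=0.8]{geometry}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\ol}[1]{{\overline{#1}}}
\newcommand{\step}[1]{\underline{\emph{#1}}:}
\newcommand{\dint}[1]{\,\mathrm{d}#1}
\newcommand{\norm}[1]{\|{#1}\|}
\newcommand{\Rset}{{\mathbb{R}}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\la}{{\lambda}}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem*{result*}{Main result}

\begin{document}

\title{An energy balance for high-energy waves\\ in superpolynomial FPU-type chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Herrmann's approximation formulas for high-energy waves in FPU-type chains with exponentially growing forces. The energy balance of a single collision shows that the primitive of the force profile almost solves a Riccati equation, and one integration yields the error bounds. No rescaling, matching, or Gronwall argument is needed, and all constants are independent of the period.
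\end{abstract}

\noindent
\begin{tabular}{@{}ll}
Keywords: & \emph{lattice waves}, \emph{high-energy limit}, \emph{energy balance}, \emph{Riccati equation}\\[2pt]
MSC (2010): & 37K60, 37K40, 74H10
\end{tabular}

{\scriptsize\tableofcontents}

\section{Introduction}\label{sec:Intro}

In a Fermi-Pasta-Ulam or FPU-type chain, identical particles are coupled to their nearest neighbors by a potential $\Phi$ and move according to
\begin{align}
\label{Eqn:FPU}
\ddot u_j=\Phi'(u_{j+1}-u_j)-\Phi'(u_j-u_{j-1})\,.
\end{align}
The profiles of traveling waves solve equations with advanced and delayed arguments and are rarely known explicitly. If $\Phi$ is very steep, however, a wave of high energy resembles a sequence of hard-sphere collisions. This was shown in \cite{FM02,Tre04} for singular potentials and in \cite{Her10} for superpolynomial ones. The inner structure of these collisions was later resolved by Herrmann and Matthies \cite{HM15} in the singular case, and by Herrmann \cite{Her17} for forces that grow like $r^\mu\exp(r)$. The purpose of this note is to prove the main result of \cite{Her17} by a simpler method.

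\subsection{Variational family of traveling waves}

We work with the potentials and waves from \cite{Her17}.

\begin{assumption}[interaction potential]
\label{Ass:Pot}
We have $\Phi(0)=0$ and $\Phi'(r)=\Psi(r)\exp(r)$, where $\Psi\in\mathsf{C}^1([0,\infty))$ vanishes at $0$. Moreover, there are $\mu\in\Rset$ and $C>0$ with
\begin{align*}
\Psi(r)>0\,,\qquad \Psi'(r)+\Psi(r)\geq0\,,\qquad |r^{-\mu}\Psi(r)-1|\leq C/r\qquad\text{for all}\quad r>0\,.
\end{align*}
\end{assumption}

Such a potential is convex and strictly increasing on $[0,\infty)$, and satisfies
\begin{align}
\label{Eqn:PotBounds}
\Phi(r)\leq r\,\Phi'(r)\,,\qquad \Phi'(r)\leq C\,r\exp\big(\tfrac{11}{10}r\big)\qquad\text{for all}\quad r\geq0\,.
\end{align}
Furthermore, the derivative of $\Phi(r)-r^\mu\exp(r)$ is $O(r^{\mu-1}\exp(r))$ for large $r$, and by l'H\^opital's rule so is $\int_1^r s^{\mu-1}\exp(s)\dint{s}$. Potential and force therefore agree to leading order:
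\begin{align}
\label{Eqn:PotAsymp}
\Phi(r)=r^\mu\exp(r)\big(1+O(1/r)\big)=\Phi'(r)\big(1+O(1/r)\big)\qquad\text{as}\quad r\to\infty\,.
\end{align}

Let $2<L\leq\infty$ and write $\norm{\cdot}_p$ for the norm of $\mathsf{L}^p(-L,L)$. We denote by $\calC$ the cone of all $2L$-periodic functions with $\norm{V}_2<\infty$ that are even, nonnegative, and nonincreasing on $(0,L)$. In the solitary case $L=\infty$ the periodicity is dropped. With $\chi$ being the indicator function of $[-\tfrac12,\tfrac12]$, we set
\begin{align*}
(\calA V)(x):=(\chi\ast V)(x)=\int_{x-1/2}^{x+1/2}V(s)\dint{s}\,,\qquad
\calP_\delta(V):=\int_{-L}^{L}\Phi\Big(\frac{(\calA V)(x)}{\delta}\Big)\dint{x}
\end{align*}
for $\delta>0$, and consider the problem
\begin{align}
\label{Eqn:OptProb}
\text{maximize}\quad\calP_\delta(V)\quad\text{among all}\quad V\in\calC\quad\text{with}\quad\norm{V}_2=1\,.
\end{align}
One competitor is the hard-sphere profile $V_0\in\calC$, which coincides with $\chi$ on $(-L,L)$. On this interval, $R_0:=\calA V_0$ is the tent map $\max\{0,1-|x|\}$. The following facts go back to \cite{Her10}, and we prove them in Appendix~\ref{app}.

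\begin{proposition}[maximizers are traveling waves]
\label{Prop:Existence}
Problem \eqref{Eqn:OptProb} has a solution if $L<\infty$. For any $2<L\leq\infty$ and any solution $V_\delta$ we have
\begin{align}
\label{Eqn:TW}
R_\delta:=\calA V_\delta\in\calC\,,\qquad
\la_\delta^2\,V_\delta=\frac1\delta\,\calA\,\Phi'\Big(\frac{R_\delta}{\delta}\Big)
\end{align}
with a multiplier $\la_\delta^2\geq\calP_\delta(V_0)$.
\end{proposition}

Differentiating \eqref{Eqn:TW} shows that the velocities $\dot u_j=-\la_\delta V_\delta(j-\sigma_\delta t)$ and the distances $u_{j+1}-u_j=\delta^{-1}R_\delta(j+\tfrac12-\sigma_\delta t)$ define a traveling wave of \eqref{Eqn:FPU} with speed $\sigma_\delta=\delta\la_\delta$. High energies correspond to small $\delta$.

\subsection{Main result and discussion}

The approximations found in \cite{Her17} are the rescaled Toda solitons
\begin{align}
\label{Eqn:AppProfiles}
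\ol V_\delta(x):=\frac{(1+\delta)\sinh\big(\tfrac1{2\delta}\big)}{\cosh\big(\tfrac1{2\delta}\big)+\cosh\big(\tfrac x\delta\big)}\,,\qquad
\ol R_\delta(x):=(\delta+\delta^2)\ln\bigg(1+\frac{\sinh^2\big(\tfrac1{2\delta}\big)}{\cosh^2\big(\tfrac x{2\delta}\big)}\bigg)\,.
\end{align}
The following statement collects Theorem~\ref{Thm:Approximation} and Corollaries~\ref{Cor:Speed} and~\ref{Cor:Distance}.

\begin{result*}
There are positive constants $\delta_0$ and $C$, depending on $\Phi$ only, such that every solution to \eqref{Eqn:OptProb} with $0<\delta<\delta_0$ and $2<L\leq\infty$ satisfies
\begin{align}
\label{Eqn:AppResult}
\norm{V_\delta-\ol V_\delta}_p\leq C\delta\norm{V_\delta-V_0}_p\leq C^2\delta^{1+1/p}\,,\qquad
\norm{R_\delta-\ol R_\delta}_p\leq C\delta\norm{R_\delta-R_0}_p\leq C^2\delta^2
\end{align}
for all $1\leq p\leq\infty$, as well as
\begin{align}
\label{Eqn:AppSpeed}
\big|\la_\delta^2\,\delta^\mu\exp(-1/\delta)-\exp(1)\big|\leq C\delta\,.
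\end{align}
\end{result*}

For fixed $L<\infty$ this is the main result of \cite{Her17}. The uniformity in $L$ and the solitary case are indicated there as more technical extensions, whereas here they need no separate argument. We neither use nor reprove the existence of maximizers for $L=\infty$, for which we refer to \cite{Her10}.

The proof in \cite{Her17} follows \cite{HM15}. It starts from the convergence $R_\delta\to R_0$, magnifies the tip of $R_\delta$ by an implicitly defined length, and compares the result with the solution to a second-order ODE. This involves upper and lower bounds for that length as well as a local and a global Gronwall estimate. Two further scalings describe the wave near $x=\pm\tfrac12$ and $x=\pm1$, and matching them determines the parameters. For singular potentials, \cite{HM19} avoids the latter two scalings by recovering the whole wave from the convolution equations. We borrow this idea, but not the rescaled second-order ODE and the fixed-point argument on which \cite{HM19} relies.

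Our unknown is the primitive $U$ of the normalized force profile. Up to small errors, two colliding particles have the velocities $h\pm U$ with a constant $h$, and their energy in the center-of-mass frame is $E+U^2$, where $E$ is the potential energy of their bond. The exact identity \eqref{Eqn:Identity} shows that this energy is almost constant. Since \eqref{Eqn:PotAsymp} gives $E\approx\delta U'$, we arrive at
\begin{align*}
\delta U'+U^2\approx h^2\,.
\end{align*}
The integral of this Riccati equation determines $h$ before anything is known about the shape of the wave. We can thus compare $U$ directly with the final approximation, and the difference solves a first-order linear equation whose coefficient has a favorable sign.

Several ingredients are classical. The picture of independent collisions is known in physics as the binary collision approximation, see for instance \cite{RL04}. The primitive of the force is Toda's dual variable \cite{Tod89}, and \cite{HM15} uses energy conservation to study the limit ODE. The simplification comes from applying the energy balance to the exact wave and reading it as an equation for $U$.

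\section{Asymptotic analysis}

We fix a maximizer and omit the index $\delta$ from $V$, $R$, $\la$, $\ol V$, and $\ol R$. Throughout, $\delta$ lies below a threshold that depends on $\Phi$ only. Likewise, the positive constants $c$, $C$ and those implied by $O(\cdot)$ depend on $\Phi$ only. We introduce the normalized force, its primitive, and the potential energy by
\begin{align*}
F:=\frac{\Phi'(R/\delta)}{\delta\la^2}\,,\qquad U(x):=\int_0^xF(s)\dint{s}\,,\qquad E:=\frac{\Phi(R/\delta)}{\la^2}\,,
\end{align*}
and set $h:=U(\tfrac12)$. The function $F\in\calC$ is continuous, so $U$ is odd, nondecreasing, and continuously differentiable. Equation \eqref{Eqn:TW} reads $V=\calA F$, $R=\calA V$ and gives
\begin{align}
\label{Eqn:VRbyU}
V(x)=U(x+\tfrac12)-U(x-\tfrac12)\,,\qquad R'(x)=U(x+1)-2U(x)+U(x-1)\,.
\end{align}
Since $E'=FR'$ and $(U^2)'=2FU$, we obtain the identity
\begin{align}
\label{Eqn:Identity}
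\big(E+U^2\big)'(x)=F(x)\,\big(U(1+x)-U(1-x)\big)\,.
\end{align}

\subsection{Localization}

We first show that the force is negligible outside $[-\tfrac12,\tfrac12]$.

\begin{proposition}[a priori estimates]
\label{Prop:Local}
We have $0\leq h\leq1$ and $0\leq E(\tfrac12)\leq\delta^2$, as well as
\begin{align}
\label{Eqn:EandF}
\int_0^{1/2}|E-\delta F|\dint{x}&\leq C\delta^2\,,\\
\label{Eqn:Plateau}
0\leq U(1+x)-h&\leq\delta^2\qquad\text{for}\quad|x|\leq\tfrac12\,,\\
\label{Eqn:Tail}
\sup_{1\leq x<L+1/2}V(x)+\int_1^{L+1/2}V\dint{x}&\leq C\delta^2\,.
\end{align}
\end{proposition}

\begin{proof}
\step{Small and large distances} Since $R_0\geq\tfrac9{10}$ on an interval of length $\tfrac15$, Proposition~\ref{Prop:Existence} and \eqref{Eqn:PotAsymp} imply
\begin{align*}
\la^2\geq\calP_\delta(V_0)\geq\tfrac15\,\Phi\big(\tfrac9{10\delta}\big)\geq\exp\big(\tfrac4{5\delta}\big)\,.
\end{align*}
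At all points with $R\leq1/\sqrt2$, we infer from \eqref{Eqn:PotBounds} and $\tfrac{11}{10\sqrt2}<\tfrac45$ that
\begin{align}
\label{Eqn:Small}
F\leq C\delta^{-2}\exp(-c/\delta)\,R\leq\delta^2R\leq\delta^2\,,\qquad E\leq RF\leq\delta^2\,.
\end{align}
At all other points, \eqref{Eqn:PotAsymp} gives $E=\delta F\,(1+O(\delta))$. Hence $|E-\delta F|\leq C\delta^2(1+F)$ holds everywhere.

\step{Use of the norm constraint} For $|x|\leq\tfrac12$ we have $V(x)=U(\tfrac12+x)+U(\tfrac12-x)\geq h\geq0$. Thus $\norm{V}_2=1$ forces $h\leq1$, and \eqref{Eqn:EandF} follows from $\int_0^{1/2}F\dint{x}=h$. Moreover, as $V$ is even, the Cauchy-Schwarz inequality yields
\begin{align*}
R(\tfrac12)=\int_0^1V\dint{x}\leq\Big(\int_0^1V^2\dint{x}\Big)^{1/2}\leq\frac1{\sqrt2}\,.
\end{align*}
Because $R\in\calC$, the estimates \eqref{Eqn:Small} apply on all of $[\tfrac12,L)$. This proves $E(\tfrac12)\leq\delta^2$ and \eqref{Eqn:Plateau}.

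\step{Tail} Any continuous $W\in\calC$ satisfies $(\calA W)(x)\leq W(x-\tfrac12)$ for $\tfrac12\leq x<L$. Consequently,
\begin{align*}
V(x)\leq F(x-\tfrac12)\leq\delta^2R(x-\tfrac12)\leq\delta^2V(x-1)\qquad\text{for}\quad1\leq x<L\,.
\end{align*}
With $V\leq V(0)=2h\leq2$ we get $V(x)\leq2\delta^{2\lfloor x\rfloor}$ on $[0,L)$. This implies \eqref{Eqn:Tail}, since for finite $L$ the function $V$ is symmetric about $x=L$.
\end{proof}

\subsection{Energy balance}

Next we integrate \eqref{Eqn:Identity} and compute $h$ from the norm constraint.

\begin{proposition}[energy of a collision]
\label{Prop:Energy}
We have
\begin{align}
\label{Eqn:Energy}
\big|E+U^2-h^2\big|\leq\delta^2\quad\text{on}\quad[0,\tfrac12]\,,\qquad\qquad h=\frac{1+\delta}{2}+O(\delta^2)\,.
\end{align}
\end{proposition}

\begin{proof}
For $0\leq x\leq\tfrac12$, identity \eqref{Eqn:Identity} gives
\begin{align*}
E(x)+U(x)^2-h^2=E(\tfrac12)-\int_x^{1/2}F(s)\big(U(1+s)-U(1-s)\big)\dint{s}\,.
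\end{align*}
By Proposition~\ref{Prop:Local}, both $E(\tfrac12)$ and the integral lie in $[0,\delta^2]$, so the first claim holds. Integrating it and using \eqref{Eqn:EandF}, we find
\begin{align*}
\int_0^{1/2}U^2\dint{x}=\int_0^{1/2}\big(h^2-\delta F\big)\dint{x}+O(\delta^2)=\tfrac12h^2-\delta h+O(\delta^2)\,.
\end{align*}
On the other hand, \eqref{Eqn:VRbyU} and \eqref{Eqn:Plateau} show that
\begin{align}
\label{Eqn:Layer}
V(\tfrac12+x)=h-U(x)+O(\delta^2)\qquad\text{for}\quad|x|\leq\tfrac12\,,
\end{align}
where $U$ is odd and $|U(x)|\leq h\leq1$. In view of \eqref{Eqn:Tail}, the norm constraint therefore becomes
\begin{align*}
1=2\int_{-1/2}^{1/2}(h-U)^2\dint{x}+O(\delta^2)=2h^2+4\int_0^{1/2}U^2\dint{x}+O(\delta^2)=(2h-\delta)^2+O(\delta^2)\,.
\end{align*}
Since $h\geq0$, we conclude that $2h-\delta=1+O(\delta^2)$.
\end{proof}

\subsection{Approximation formulas}

We now compare $U$ with the function
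\begin{align*}
\ol U(x):=\ol h\,\tanh\Big(\frac x{2\delta}\Big)\,,\qquad\ol h:=\frac{1+\delta}2\,.
\end{align*}
It is linked to the Riccati equation and to the profiles \eqref{Eqn:AppProfiles} by
\begin{align}
\label{Eqn:BarIdentities}
(\delta+\delta^2)\,\ol U'+\ol U^2=\ol h^2\,,\qquad\ol V(x)=\ol U(x+\tfrac12)-\ol U(x-\tfrac12)\,,\qquad\ol R=\calA\ol V\,.
\end{align}
The first formula is $\tanh'=1-\tanh^2$. The other two follow from $(\ln\cosh)'=\tanh$ and
\begin{align*}
\tanh a-\tanh b=\frac{2\sinh(a-b)}{\cosh(a-b)+\cosh(a+b)}\,,\qquad
\frac{\cosh(a+b)\cosh(a-b)}{\cosh^2a}=1+\frac{\sinh^2b}{\cosh^2a}\,.
\end{align*}
We also read off from \eqref{Eqn:AppProfiles} that
\begin{align}
\label{Eqn:BarTail}
0\leq\ol V(x)\leq2\exp\big((\tfrac12-|x|)/\delta\big)\,.
\end{align}

\begin{theorem}[error bounds for the profiles]
\label{Thm:Approximation}
For all $1\leq p\leq\infty$ we have
\begin{align*}
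\norm{V-\ol V}_p\leq C\delta^{1+1/p}\,,\qquad\norm{R-\ol R}_p\leq C\delta^2\,.
\end{align*}
\end{theorem}

\begin{proof}
\step{Approximation of $U$} By \eqref{Eqn:BarIdentities}, the odd function $Z:=U-\ol U$ solves
\begin{align*}
\delta Z'+(U+\ol U)\,Z=g\,,\qquad g:=(\delta F-E)+(E+U^2-h^2)+(h^2-\ol h^2)+\delta^2\,\ol U'\,,
\end{align*}
and \eqref{Eqn:EandF}, \eqref{Eqn:Energy}, and $\int_0^{1/2}|\ol U'|\dint{x}\leq1$ ensure $\int_0^{1/2}|g|\dint{x}\leq C\delta^2$. We multiply the equation by $\sgn Z$ and integrate. Since $Z(0)=0$ and $|Z|'=Z'\sgn Z$ almost everywhere, this gives
\begin{align*}
\delta\,|Z(x)|+\int_0^x(U+\ol U)\,|Z|\dint{s}\leq C\delta^2\qquad\text{for}\quad0\leq x\leq\tfrac12\,.
\end{align*}
The weight $U+\ol U$ is nonnegative on $[0,\delta]$ and at least $\tfrac12\tanh\tfrac12$ on $[\delta,\tfrac12]$. Therefore,
\begin{align}
\label{Eqn:Z}
\sup_{0\leq x\leq1/2}|Z(x)|\leq C\delta\,,\qquad
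\int_0^{1/2}|Z|\dint{x}\leq\delta\cdot C\delta+\int_\delta^{1/2}|Z|\dint{x}\leq C\delta^2\,.
\end{align}

\step{Approximation of $V$ and $R$} For $|x|\leq\tfrac12$ we have $\ol U(1+x)=\ol h+O(\delta^2)=h+O(\delta^2)$, so \eqref{Eqn:Layer} and \eqref{Eqn:BarIdentities} imply
\begin{align*}
(V-\ol V)(\tfrac12+x)=-Z(x)+O(\delta^2)\,.
\end{align*}
The even function $V-\ol V$ is thus controlled by \eqref{Eqn:Z} on $[0,1]$, and by \eqref{Eqn:Tail} and \eqref{Eqn:BarTail} on $[1,L+\tfrac12)$. We obtain
\begin{align*}
\norm{V-\ol V}_\infty\leq C\delta\,,\qquad\int_{-L-1/2}^{L+1/2}|V-\ol V|\dint{x}\leq C\delta^2\,,
\end{align*}
and interpolation gives the first claim. Finally, $R-\ol R=\chi\ast(V-\ol V)$ and $\norm{\chi}_p=1$, so by Young's inequality the last integral bounds $\norm{R-\ol R}_p$.
\end{proof}

\subsection{Scaling laws}

The remaining parts of the main result follow by evaluating the explicit profiles.

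\begin{corollary}[amplitude and speed]
\label{Cor:Speed}
The amplitude $\rho:=R(0)/\delta$ and the multiplier satisfy
\begin{align*}
\rho=\frac1\delta+1-\ln4+O(\delta)\,,\qquad\la^2=\delta^{-\mu}\exp\Big(1+\frac1\delta\Big)\big(1+O(\delta)\big)\,.
\end{align*}
\end{corollary}

\begin{proof}
Theorem~\ref{Thm:Approximation} with $p=\infty$ gives
\begin{align*}
\rho=(1+\delta)\ln\cosh^2\big(\tfrac1{2\delta}\big)+O(\delta)=(1+\delta)\big(\tfrac1\delta-\ln4\big)+O(\delta)\,.
\end{align*}
Moreover, \eqref{Eqn:Energy} at $x=0$ reads
\begin{align}
\label{Eqn:Peak}
\Phi(\rho)/\la^2=E(0)=\tfrac14(1+\delta)^2+O(\delta^2)\,.
\end{align}
With \eqref{Eqn:PotAsymp} we get $\la^2=4\rho^\mu\exp(\rho)\,(1+O(\delta))$, and it remains to insert $\rho$.
\end{proof}

\begin{corollary}[distance to the hard-sphere wave]
\label{Cor:Distance}
For all $1\leq p\leq\infty$ we have
\begin{align*}
c\,\delta^{1/p}\leq\norm{V-V_0}_p\leq C\delta^{1/p}\,,\qquad c\,\delta\leq\norm{R-R_0}_p\leq C\delta\,.
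\end{align*}
\end{corollary}

\begin{proof}
\step{Upper bounds} Replacing $\ol U$ by $\ol h\sgn$ in the formula for $\ol V$ in \eqref{Eqn:BarIdentities} produces $(1+\delta)\chi$. As $\int_\Rset|\ol U-\ol h\sgn|\dint{x}\leq C\delta$, we get $\int_\Rset|\ol V-\chi|\dint{x}\leq C\delta$. Interpolation with $|\ol V-\chi|\leq2$ gives $\norm{\ol V-V_0}_p\leq C\delta^{1/p}$, and Young's inequality gives $\norm{\ol R-R_0}_p\leq C\delta$. Theorem~\ref{Thm:Approximation} transfers both bounds to $V$ and $R$.

\step{Lower bounds} On the interval $(\tfrac12,\tfrac12+\delta)$ we have $V_0=0$ and
\begin{align*}
V\geq V(\tfrac12+\delta)=\ol V(\tfrac12+\delta)+O(\delta)=\tfrac12\big(1-\tanh\tfrac12\big)+O(\delta)\geq c\,,
\end{align*}
which settles the bound for $V$. Furthermore, $\int_\Rset\ol R\dint{x}=\int_\Rset\ol V\dint{x}=2\ol h=1+\delta$, and by \eqref{Eqn:BarTail} the region $|x|\geq2$ contributes only $O(\delta^2)$ to the first integral. H\"older's inequality and Theorem~\ref{Thm:Approximation} now yield
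\[
4\,\norm{R-R_0}_p\geq\int_{-2}^2(R-R_0)\dint{x}=\delta+O(\delta^2)\,.\qedhere
\]
\end{proof}

This completes the proof of \eqref{Eqn:AppResult} and \eqref{Eqn:AppSpeed}.

We close with a comment on the auxiliary parameters $a_\delta=1/\rho$ and $b_\delta=(\delta^2\la^2\rho^{-\mu}\exp(-\rho))^{1/2}$ of \cite{Her17}, which our proof does not need. Corollary~\ref{Cor:Speed} and \eqref{Eqn:Peak} give
\begin{align*}
a_\delta=\delta+(2\ln2-1)\,\delta^2+O(\delta^3)\,,\qquad
b_\delta=\big(2\delta-2\delta^2+O(\delta^3)\big)\sqrt{\frac{\Phi(\rho)}{\rho^\mu\exp(\rho)}}\,.
\end{align*}
Proposition~5 in the arXiv version of \cite{Her17} states these expansions without the square root. That is correct for the Toda chain and for the numerical example $\Phi(r)=r^2\exp(r)$ used there, but in general the root affects the second coefficient. For instance, $\Phi'(r)=r\exp(r)$ leads to $b_\delta=2\delta-3\delta^2+O(\delta^3)$. As we have seen, the main result is unaffected.

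\appendix
\section{Proof of Proposition \ref{Prop:Existence}}\label{app}

The argument is that of \cite{Her10}, see also the appendix of \cite{Her17}.

\step{Properties of $\calA$} The operator $\calA$ is symmetric with respect to the inner product $\langle\cdot,\cdot\rangle$ of $\mathsf{L}^2(-L,L)$, and both $\norm{\calA W}_2$ and $\norm{\calA W}_\infty$ are at most $\norm{W}_2$. For $W\in\calC$, the function $\calA W$ is even, nonnegative, and locally absolutely continuous. Its derivative $W(x+\tfrac12)-W(x-\tfrac12)$ is nonpositive almost everywhere on $(0,L)$, because there $x+\tfrac12$ is at least as far from $2L\mathbb{Z}$ (from $0$ if $L=\infty$) as $x-\tfrac12$. Thus $\calA$ maps $\calC$ into itself. By \eqref{Eqn:PotBounds} and the monotonicity of $\Phi'$, we also have $\Phi'(\calA W/\delta)\in\calC$ and $\calP_\delta(W)<\infty$.

\step{Existence} Let $L<\infty$. The set $B:=\{W\in\calC:\norm{W}_2\leq1\}$ is convex, closed, and bounded in $\mathsf{L}^2(-L,L)$, and hence weakly sequentially compact. If $W_n$ converges weakly to $W$ in $B$, then $\calA W_n\to\calA W$ pointwise with $0\leq\calA W_n\leq1$, so $\calP_\delta(W_n)\to\calP_\delta(W)$ by dominated convergence. Therefore $\calP_\delta$ attains its maximum on $B$. This maximum is positive, and since $\Phi$ is strictly increasing, every maximizer has norm $1$ and solves \eqref{Eqn:OptProb}.

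\step{Traveling wave equation} Let $V$ solve \eqref{Eqn:OptProb} with $2<L\leq\infty$. Then $G:=\delta^{-1}\calA\,\Phi'(\calA V/\delta)$ is a nonzero element of $\calC$, and the convexity of $\Phi$ implies
\begin{align*}
\calP_\delta(W)-\calP_\delta(V)\geq\langle G,\,W-V\rangle\qquad\text{for all}\quad W\in\calC\,.
\end{align*}
For $W=G/\norm{G}_2$ the left-hand side is nonpositive, so $\langle G,V\rangle\geq\norm{G}_2$. This is the case of equality in the Cauchy-Schwarz inequality, whence $G=\la^2V$ with $\la^2:=\norm{G}_2$. Finally, the choice $W=0$ gives $\la^2=\langle G,V\rangle\geq\calP_\delta(V)\geq\calP_\delta(V_0)$.\qed

\end{document}
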